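# A short proof of the Testerman–Zalesski theorem on unipotent elements with one non-trivial Jordan block

Claude

*Autonomous unpublished manuscript*

**Abstract.** Testerman and Zalesski determined when a unipotent element of an exceptional algebraic group has a single non-trivial Jordan block on an irreducible module. We give a short proof that uses no classification of unipotent classes and no tables of Jordan blocks or weight multiplicities. One argument, independent of the characteristic, handles $F_4$, $E_6$, $E_7$ and $E_8$. For $G_2$ we count weights and compute a few commutators.

## 1. Introduction

Let $F$ be an algebraically closed field of characteristic $p\ge 0$. Modules for algebraic groups are finite-dimensional and rational. A Jordan block is *non-trivial* if its size exceeds $1$.

**Theorem** (Testerman–Zalesski [TZ, Theorem 1.1]). *Let $G$ be a simply connected simple algebraic group of exceptional type over $F$. Let $u\ne1$ be a unipotent element of $G$, and let $V$ be a non-trivial irreducible $G$-module. Then $u$ has at most one non-trivial Jordan block on $V$ if and only if $G$ is of type $G_2$, $u$ is regular and $\dim V\le 7$.*

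### Previous work

Suprunenko determined the irreducible representations in which a unipotent element is a single Jordan block [Su1]. She later solved the present problem for classical groups (see [Su2]). Testerman and Zalesski settled the exceptional groups. Craven [Cr] then completed the classification of the irreducible linear groups in positive characteristic that contain such an element.

The simplest previous proof of the Theorem known to me is that of [TZ]. It treats elements of order $p$ and of larger order separately, and it uses:

- a detailed analysis of non-semisimple $SL_2$-modules;
- the theorems of Testerman and of Proud–Saxl–Testerman on $A_1$-overgroups of unipotent elements;
- the classification of irreducible modules whose non-zero weights have multiplicity one;
- Suprunenko's theorem for classical groups;
- the Guralnick–Saxl bounds on generation by conjugates;
- Lawther's tables of Jordan blocks, and Lübeck's tables of dimensions and weight multiplicities.

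### What is new

The statement is unchanged, but our proof uses none of the six ingredients above and no result from [TZ].

The main observation is that an exceptional Weyl group has no basic invariant of degree $4$. In rank at least $4$, this forces $V$ to have a composition factor for a Levi subgroup of type $A_1\times A_2$ on which both simple factors act non-trivially. Every non-identity unipotent element of that Levi subgroup has at least two non-trivial blocks on this composition factor.

For $G_2$, a count of weights eliminates the non-regular elements. A rank-one condition between consecutive heights then handles the regular ones.

Some ideas have earlier sources. Passing to subquotients, tensor products and Levi factors occurs in [TZ]; parts (a) and (c) of Lemma 1 correspond to Lemmas 3.7 and 2.2 of its arXiv version, and are proved afresh here. Restriction to subsystem subgroups with two simple components is a technique of Suprunenko and her coauthors (see, for example, [SBO]). Lemmas 2 and 4 are standard in nature, and we include their proofs.

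### Notation and quoted facts

Fix a Borel subgroup $TU$ of $G$, with maximal torus $T$, simple roots $\Delta$, Weyl group $W$, and root subgroups $U_\gamma=\{x_\gamma(t):t\in F\}$. Let $E$ be the Euclidean space spanned by the roots, and let $L(\lambda)$ be the irreducible module of highest weight $\lambda$.

For $\delta\in\Delta$, let $c_\delta:U\to F$ be the homomorphism giving the $U_\delta$-coordinate. Its kernel $Q_\delta$ is the unipotent radical of the minimal parabolic subgroup $P_\delta$. Put $S_\delta=\langle U_\delta,U_{-\delta}\rangle\cong SL_2$. A non-identity unipotent element of a simple algebraic group acts non-trivially on every non-trivial module, since the kernel is central.

Beyond the basic theory of root subgroups and highest weights, we quote four classical facts. Only the first is needed outside type $G_2$.

**(A)** In types $F_4,E_6,E_7,E_8$, the algebra of $W$-invariant polynomials on $E$ is generated by the form $(x,x)$ and homogeneous polynomials of degree at least $5$ [Hu, §§3.5, 3.7].

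**(B)** An element $u\in U$ is regular if and only if $c_\delta(u)\neq0$ for all $\delta\in\Delta$ [St2, §3].

In type $G_2$, let $\alpha$ be the short and $\beta$ the long simple root. The fundamental weights are $\omega_1=2\alpha+\beta$ and $\omega_2=3\alpha+2\beta$. If $p>0$, call a dominant weight $a\omega_1+b\omega_2$ *basic* when $a,b<p$, with the extra requirement $b=0$ if $p=3$. If $p=0$, call every dominant weight basic.

**(C)** If $p>0$, every irreducible $G_2$-module is a tensor product of twists $L(\lambda_i)^{\sigma^i}$ with each $\lambda_i$ basic. Here $\sigma$ is a bijective endomorphism of $G_2$: the Frobenius map if $p\ne3$, and the special isogeny if $p=3$. This is Steinberg's tensor product theorem [St3, Theorem 41 and its Corollary].

**(D)** The weights of the $G_2$-module $L(\omega_1)$ are the six short roots and, if $p\ne2$, zero, each with multiplicity one. If $p\ne3$, then $L(\omega_2)$ is the adjoint module. See [SV, §2.3] and [St1, §2].

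## 2. Two lemmas

Call a unipotent operator *thin* if it has at most one non-trivial Jordan block.

**Lemma 1.** *Let $g$ be a unipotent operator on $M$, and put $N=g-1$.*

*(a) If $g$ is thin, then it is thin on every $g$-invariant subquotient of $M$.*

*(b) If $g$ is thin and $N^{k+1}=0$, then $\operatorname{rank}N\le k$.*

*(c) Suppose that $M=X\otimes Y$ with $\dim X\ge2$ and $\dim Y\ge3$, and that $g=x\otimes y$, where $x,y$ are unipotent and not both $1$. Then $g$ is not thin.*

*Proof.* The operator $g$ is thin exactly when $NM$ is a cyclic $F[N]$-module. Submodules and quotients of such a module are cyclic, which gives (a). For (b), the non-trivial block, if there is one, has size $\operatorname{rank}N+1$.

For (c), if $x=1$ or $y=1$, then $g$ is a direct sum of at least two copies of a non-identity operator. Otherwise, by (a), we may pass to invariant subspaces and assume that $\dim X=2$ and $\dim Y=3$, still with $x,y\ne1$. Put $n=y-1$. On $M\cong Y\oplus Y$ we have

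$$N=\begin{pmatrix}n&y\\0&n\end{pmatrix},\qquad N^k=\begin{pmatrix}n^k&k\,y\,n^{k-1}\\0&n^k\end{pmatrix},\qquad \ker N\cong\ker n^2 .$$

If $n^2=0$, then $N$ has rank $3$ and $N^3=0$. If $n^2\ne0$, then $N$ has rank $4$ and $N^4=0$. In both cases $g$ is not thin, by (b). ∎

**Lemma 2.** *Every non-identity unipotent class $C$ of $G$ contains an element $u\in U$ with $c_\delta(u)\ne0$ for some $\delta\in\Delta$.*

*Proof.* Otherwise the non-empty set $C\cap U$ equals $C\cap Q_\delta$ for every $\delta$. It is then normalised by every $P_\delta$, and hence by $G$. So $C$ lies in every conjugate of $U$, which forces $C=\{1\}$. ∎

## 3. Types $F_4$, $E_6$, $E_7$ and $E_8$

**Lemma 3.** *In these types, for any non-zero $\lambda,\xi,\eta\in E$, some element of $W\lambda$ is orthogonal to neither $\xi$ nor $\eta$.*

*Proof.* The polynomial

$$q(x)=\sum_{w\in W}(wx,\xi)^2\,(wx,\eta)^2$$

is $W$-invariant and homogeneous of degree $4$. It is non-zero, being a sum of squares of non-zero real polynomials. By (A) it is a non-zero multiple of $(x,x)^2$. Hence $q(\lambda)\ne0$. ∎

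*Proof of the Theorem in these types.* By Lemma 2 we may assume that $u\in U$ and $c_\delta(u)\neq0$ for some $\delta\in\Delta$.

The node $\delta$ lies in a subdiagram of type $A_1\times A_2$. Indeed, in Bourbaki's numbering, $F_4$ is covered by $\{1,2,4\}$ and $\{1,3,4\}$, and $E_n$ is covered by $\{1,2,3\}$ and the sets $\{1,j,j+1\}$ with $4\le j<n$. Let $P$ be the corresponding standard parabolic subgroup, with Levi factor $H$. Then $[H,H]\cong SL_2\times SL_3$, and the image of $u$ in $H$ is a non-identity unipotent element of $[H,H]$.

Choose a root $\xi$ of the factor $SL_2$ and a root $\eta$ of the factor $SL_3$. By Lemma 3, $V$ has a weight $\mu$ orthogonal to neither. Let $M$ be a $P$-composition factor of $V$ in which $\mu$ occurs.

The unipotent radical of $P$ acts trivially on $M$, and the centre of $H$ acts by scalars. So $M=X\otimes Y$ for irreducible modules $X$ of $SL_2$ and $Y$ of $SL_3$. Both are non-trivial by the choice of $\mu$, so $\dim X\ge2$ and $\dim Y\ge3$. By Lemma 1(c), $u$ is not thin on $M$. By Lemma 1(a), it is not thin on $V$. ∎

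## 4. Type $G_2$

Suppose $p>0$, and decompose $V$ as in (C). Each non-trivial factor has dimension at least $6$, since every non-zero $W$-orbit has at least six elements. If there are two or more such factors, then $\dim V>7$ and $u$ is not thin by Lemma 1(c), as the Theorem asserts. Moreover, $\sigma$ preserves the dimensions of centralisers, so $u$ is regular if and only if $\sigma(u)$ is.

In every characteristic we may therefore assume that

$$V=L(\lambda),\qquad \lambda=a\omega_1+b\omega_2\ne0\ \text{ is basic}.$$

Put

$$m=a+2b,\qquad N=(u-1)|_V,\qquad r=\operatorname{rank}N .$$

Thus $\lambda=(2a+3b)\alpha+m\beta$. The *height* of a weight $i\alpha+j\beta$ is $i+j$.

For $\delta\in\{\alpha,\beta\}$, let $e_\delta$, $f_\delta$ and $h_\delta=[e_\delta,f_\delta]$ be the Chevalley generators in $\operatorname{Lie}G$, with $e_\delta$ the tangent vector of $x_\delta(t)$ at $t=0$. Put $z=[f_\alpha,f_\beta]$. The Cartan integers give

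$$[e_\alpha,z]=3f_\beta,\qquad [e_\beta,z]=-f_\alpha,\qquad [h_\alpha,z]=z. \tag{1}$$

Let $v\in V$ be a highest weight vector. Since $\lambda$ is basic, the $\mathfrak{sl}_2$-relations give

$$f_\alpha^{\,i}v\ne0\quad(1\le i\le a),\qquad 3f_\beta^{\,j}v\ne0\quad(1\le j\le b). \tag{2}$$

The factor $3$ is harmless, because $b=0$ when $p=3$.

### 4.1 A lower bound for $r$

**Lemma 4.** *If $u\in U$ and $c_\delta(u)\ne0$, then $r$ is at least the number of weights $\mu$ of $V$ with $(\mu,\delta)<0$.*

*Proof.* Write $u=xq$ with $1\ne x\in U_\delta$ and $q\in Q_\delta$. Grade $V$ by the coefficient of the other simple root. Then $x$ preserves degrees and $q-1$ raises them. So $N$ is block triangular with diagonal part $x-1$, and $r\ge\operatorname{rank}(x-1)$.

Let $V^-$ and $V^+$ be the sums of the weight spaces with $(\mu,\delta)<0$ and $(\mu,\delta)>0$, respectively. By the Bruhat decomposition of $S_\delta$, we have $x=y\dot s y'$, where $y,y'\in U_{-\delta}$ and $\dot s$ represents the reflection $s_\delta$. Since $U_{-\delta}$ stabilises $V^-$,

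$$xV^-\cap V^-=y(V^+\cap V^-)=0 .$$

Hence $x-1$ is injective on $V^-$. ∎

**Lemma 5.** *$V$ has a set of $6m$ non-zero weights that is stable under $-1$ and whose elements lie on distinct rays from the origin.*

*Proof.* For $1\le j\le b$, (1) and (2) give $e_\alpha z f_\beta^{\,j-1}v=3f_\beta^{\,j}v\ne0$. So $\lambda-\alpha-j\beta$ is a weight. Together with (2), this gives a sequence of weights $\mu_0,\dots,\mu_m$:

$$\underbrace{\lambda-a\alpha,\ \dots,\ \lambda-\alpha}_{a\text{ terms}},\ \ \lambda,\ \ \underbrace{\lambda-\alpha-\beta,\ \lambda-\beta,\ \dots,\ \lambda-\alpha-b\beta,\ \lambda-b\beta}_{2b\text{ terms}}.$$

Each term has the form $i\alpha+j\beta$ with $i,j>0$. Each step either adds $\alpha$, or subtracts $\alpha+\beta$ from a term with $i=2a+3b>j$. In both cases $j/i$ strictly decreases. So the sequence turns strictly in one direction about the origin, through a total angle less than $180^\circ$.

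The rotation $s_\beta s_\alpha$ through $60^\circ$ sends $\mu_0=s_\alpha\lambda$ to $\mu_m=s_\beta\lambda$. The total angle is therefore $60^\circ$. The images of $\mu_0,\dots,\mu_{m-1}$ under the six powers of this rotation form the required set. ∎

At most two of these $6m$ weights are orthogonal to a given root $\delta$, and half of the others have negative inner product with $\delta$. So Lemmas 2 and 4 give, for every unipotent $u\ne1$,

$$r\ge 3m-1. \tag{3}$$

By Lemma 5 and (D), $\dim V\le7$ if and only if $\lambda=\omega_1$. It remains to prove that $u$ is thin if and only if $u$ is regular and $\lambda=\omega_1$.

### 4.2 A thin element is regular

Suppose that $u\in U$ is thin and not regular. By (B), $u\in Q_\delta$ for some simple root $\delta$. Let $\varepsilon$ be the other simple root, and consider the regular function

$$\psi(g)=c_\varepsilon(gug^{-1})\qquad(g\in S_\delta).$$

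It satisfies $\psi(tg)=\varepsilon(t)\psi(g)$ for $t\in T\cap S_\delta$. As $(\varepsilon,\delta)\ne0$, it is not a non-zero constant. A nowhere vanishing regular function on $SL_2$ is constant, because it is constant on the cosets of both root subgroups. So $\psi$ has a zero, and after conjugation $c_\alpha(u)=c_\beta(u)=0$:

$$u=x_{\alpha+\beta}(t_1)\,x_{2\alpha+\beta}(t_2)\,x_{3\alpha+\beta}(t_3)\,x_{3\alpha+2\beta}(t_4).$$

Now $N$ raises the $\beta$-coefficients of weights, and these lie between $-m$ and $m$. Thus $N^{2m+1}=0$, and Lemma 1(b) gives $r\le2m$. Comparing with (3), we obtain $m=1$ and $r=2$. In particular, $\lambda=\omega_1$.

Three short roots have negative inner product with $\alpha$. So by Lemma 4, $c_\alpha$ vanishes on every conjugate of $u$ in $U$. We now remove three of the four coordinates.

- The reflection $s_\beta$ keeps the four displayed roots positive and sends $\alpha+\beta$ to $\alpha$. Hence $t_1=0$.
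- The group $S_\beta$ centralises $U_{2\alpha+\beta}$ and acts on $U_{3\alpha+\beta}U_{3\alpha+2\beta}$ as on its natural module. So we may assume that $t_3=0$.
- The element $s_\beta s_\alpha$ sends $2\alpha+\beta$ to $\alpha$ and $3\alpha+2\beta$ to $3\alpha+\beta$. Hence $t_2=0$.

So $u\in U_{3\alpha+2\beta}$, and $N$ raises heights by at least $5$. The heights in $V$ lie between $-3$ and $3$, so $N^2=0$. Since $r=2$, this contradicts Lemma 1(b).

### 4.3 If a regular element is thin, then $\lambda=\omega_1$

Let $u\in U$ be regular and thin. By (B), after conjugating by $T$ we have $c_\alpha(u)=c_\beta(u)=1$. Put $e=e_\alpha+e_\beta$, and let $V_k$ be the sum of the weight spaces of height $k$.

On the subquotient $V_{\ge k}/V_{\ge k+2}$, the operator $N$ has square zero and is given by $e:V_k\to V_{k+1}$. By Lemma 1(a) and (b),

$$\dim eV_k\le1\quad\text{for all }k. \tag{4}$$

Suppose that $\lambda\ne\omega_1$. By (1) and (2),

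$$ezv=3f_\beta v-f_\alpha v\neq0,$$

so $zv\ne0$. There are three cases.

**Case 1: $a\ge2$ or $b\ge2$.** Here $p\ne2$. Take $\delta=\alpha$ if $a\ge2$, and $\delta=\beta$ otherwise. The vectors $[f_\alpha,z]v$ and $f_\delta zv$ lie in the same $V_k$. By (1),

$$e\,[f_\alpha,z]v=\big([h_\alpha,z]+[f_\alpha,\,3f_\beta-f_\alpha]\big)v=4zv,$$

which is a non-zero vector of weight $\lambda-\alpha-\beta$. The component of $ef_\delta zv$ of weight $\lambda-2\delta$ is $-f_\alpha^2v$ if $\delta=\alpha$, and $3f_\beta^2v$ if $\delta=\beta$. It is non-zero by (2). So the two images under $e$ are linearly independent, contradicting (4).

**Case 2: $(a,b)=(0,1)$.** Here $p\ne3$, so $V=\operatorname{Lie}G$ by (D). The vectors $f_\alpha,f_\beta\in V_{-1}$ have linearly independent images $h_\alpha,h_\beta$ under $e$, contradicting (4).

**Case 3: $(a,b)=(1,1)$.** We have

$$ezv=3f_\beta v-f_\alpha v,\qquad ef_\alpha f_\beta v=4f_\beta v+f_\alpha v .$$

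The determinant of the coefficients is $7$, so (4) forces $p=7$. Then $u^7$ acts trivially on the $7$-dimensional module $L(\omega_1)$, so $u^7=1$ and $N^7=0$. Lemma 1(b) gives $r\le6$, whereas (3) gives $r\ge8$.

Hence $\lambda=\omega_1$.

### 4.4 A regular element is a single Jordan block on $L(\omega_1)$

Again take $u\in U$ with $c_\alpha(u)=c_\beta(u)=1$. By (D), $u$ is upper unitriangular in a basis of vectors of weights

$$2\alpha+\beta,\quad \alpha+\beta,\quad \alpha,\quad 0,\quad -\alpha,\quad -\alpha-\beta,\quad -2\alpha-\beta,$$

where $0$ is omitted if $p=2$.

Any two consecutive weights lie in a common $\delta$-string for some simple root $\delta$. By the grading used in Lemma 4, the matrix entry of $u$ between them equals that of $x_\delta(1)$. The string affords either a non-trivial $2$-dimensional $S_\delta$-module or, with $p\ne2$, the symmetric square of the natural module. In both cases $x_\delta(1)$ is a single Jordan block on it.

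All superdiagonal entries of $u$ are therefore non-zero, so $u$ is a single Jordan block. This completes the proof of the Theorem. ∎

## References

[Cr] D. A. Craven, Groups with a $p$-element acting with a single non-trivial Jordan block on a simple module in characteristic $p$, *J. Group Theory* **21** (2018), 719–787.

[Hu] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[SBO] I. D. Suprunenko, T. S. Busel and A. A. Osinovskaya, Special factors in the restrictions of irreducible modules of classical groups to subsystem subgroups with two simple components, *Trudy Inst. Mat. i Mekh. UrO RAN* **29** (2023), no. 4, 259–273.

[St1] R. Steinberg, Automorphisms of classical Lie algebras, *Pacific J. Math.* **11** (1961), 1119–1129.

[St2] R. Steinberg, Regular elements of semisimple algebraic groups, *Publ. Math. IHÉS* **25** (1965), 49–80.

[St3] R. Steinberg, *Lectures on Chevalley Groups*, Yale University, 1968.

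[Su1] I. D. Suprunenko, Irreducible representations of simple algebraic groups containing matrices with big Jordan blocks, *Proc. London Math. Soc.* (3) **71** (1995), 281–332.

[Su2] I. D. Suprunenko, Unipotent elements of nonprime order in representations of the classical algebraic groups: two big Jordan blocks, *Zap. Nauchn. Sem. POMI* **414** (2013), 193–241.

[SV] T. A. Springer and F. D. Veldkamp, *Octonions, Jordan Algebras and Exceptional Groups*, Springer, 2000.

[TZ] D. M. Testerman and A. E. Zalesski, Irreducible representations of simple algebraic groups in which a unipotent element is represented by a matrix with a single non-trivial Jordan block, *J. Group Theory* **21** (2018), 1–20; arXiv:1701.00125.
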